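\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\Bb}{\mathbb{B}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}

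\begin{document}

\title[Polyhedra with non-compact automorphism group]{Generic strongly pseudoconvex polyhedra with non-compact automorphism group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the generic strongly pseudoconvex polyhedra with non-compact automorphism group. If each face has constant Levi rank, such a polyhedron is biholomorphic to a product of balls and a manifold with compact automorphism group. This contains both Zimmer's theorem on generic analytic polyhedra and the Wong--Rosay theorem. With no assumption on the Levi forms, the polyhedron is a bundle of polynomial ellipsoids over an analytic variety in its boundary.
\end{abstract}

\maketitle

\section{Introduction}

The biholomorphisms of a bounded domain $\Omega$ onto itself form a Lie group $\Aut(\Omega)$. By a theorem of H.~Cartan, this group fails to be compact exactly when an orbit accumulates on $\partial\Omega$. When that happens, the geometry of the boundary tends to determine the whole domain. The model result is due to Wong and Rosay.

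\begin{theorem}[\cite{W77,R79}]\label{thm:WR}
A bounded strongly pseudoconvex domain with non-compact automorphism group is biholomorphic to a ball.
\end{theorem}

At the opposite extreme are the analytic polyhedra $\{\abs{f_1}<1,\dots,\abs{f_N}<1\}$, whose faces are Levi flat. Extending work of Kim \cite{K92} in the convex case and of Kim, Krantz, and Spiro \cite{KKS05} in dimension two, Zimmer proved the following.

\begin{theorem}[\cite{Z16}]\label{thm:Z}
A bounded generic analytic polyhedron with non-compact automorphism group is biholomorphic to $\Delta^r\times W$, where $r>0$ and $\Aut(W)$ is compact.
\end{theorem}

These two theorems concern the two ends of one classical family of domains (see \cite{SH80}), obtained by letting the defining functions be vector valued.

\begin{definition}
Let $U$ be a locally closed complex submanifold of some $\Cb^M$, for instance an open subset of $\Cb^d$. For $1\le j\le N$ let $D_j=\{\rho_j<0\}\subset\Cb^{n_j}$ be a bounded strongly pseudoconvex domain with $C^2$ defining function $\rho_j$, and let $F_j:U\to\Cb^{n_j}$ be holomorphic. A connected component $\Omega\Subset U$ of
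\[
\{x\in U: F_j(x)\in D_j \text{ for all } j\}
\]
is a \emph{strongly pseudoconvex polyhedron}. Its \emph{$j$-th face} is $\partial\Omega\cap F_j^{-1}(\partial D_j)$, and $\Ic(\xi)$ denotes the set of faces containing $\xi\in\partial\Omega$. We call $\Omega$ \emph{generic} if for each $\xi\in\partial\Omega$ the forms $\partial(\rho_j\circ F_j)(\xi)$, $j\in\Ic(\xi)$, are linearly independent over $\Cb$.
\end{definition}

If every $D_j$ is the unit disk, these are the generic analytic polyhedra of Theorem~\ref{thm:Z}. In general the Levi form of the $j$-th face has rank $\rank dF_j-1$, so faces of all Levi ranks can meet in one corner. We do not assume that the maps $F_j$ are jointly submersive there.

\begin{remark}
Coupet and Sukhov \cite{CS96} extended Theorem~\ref{thm:WR} to generic piecewise smooth domains all of whose faces are strongly pseudoconvex, and Sukhov \cite{S19} gave a local version. For faces of mixed type, products of balls have been obtained under much stronger hypotheses on the group: transitivity (Pinchuk \cite{P82}), a compact quotient (Kodama \cite{Ko86}), or a quotient of finite volume (Pu and Wang \cite{PW26}). Zaitsev \cite{Za98} studied the boundary extension of biholomorphisms for domains of polyhedral type.
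\end{remark}

Our first result assumes only that the group is non-compact.

\begin{theorem}\label{thm:main1}
Suppose $\Omega$ is a generic strongly pseudoconvex polyhedron, each face of $\Omega$ has constant Levi rank, and $\Aut(\Omega)$ is non-compact. Then $\Omega$ is biholomorphic to
\[
\Bb^{k_1}\times\dots\times\Bb^{k_r}\times W,
\]
where $r>0$ and $\Aut(W)$ is compact. Moreover $k_1-1,\dots,k_r-1$ are the Levi ranks of $r$ distinct faces, and $W$ is a point or a generic strongly pseudoconvex polyhedron.
\end{theorem}

Theorem~\ref{thm:Z} is the case $D_j=\Delta$, and Theorem~\ref{thm:WR} is the case $N=1$, $F_1=\id$. The conclusion fails without the rank hypothesis, as Thullen's domain $\{\abs{z}^2+\abs{w^2}^2<1\}$ shows. Our second result removes this hypothesis and identifies the domains that then appear.

\begin{definition}\label{def:bundle}
Let $W$ be a connected Stein manifold and let $E=E_1\oplus\dots\oplus E_s$ be a holomorphic vector bundle over $W$, possibly of rank zero. Write $\lambda\cdot v=\sum\lambda^kv_k$ for $\lambda\in\Cb$ and $v \in E$. Let $G:E\to\Cb^m$ be a holomorphic map which vanishes exactly on the zero section and satisfies $G(\lambda\cdot v)=\lambda^qG(v)$ for some integer $q\ge1$. Let $b:W\to\Cb^m$ be bounded and holomorphic. We call
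\[
\Ec=\left\{(\zeta,v): w\in W,\ v\in E_w,\ \abs{\zeta}^2+\norm{G(v)+(1-\zeta)b(w)}^2<1\right\}\subset\Cb\times E
\]
an \emph{ellipsoid bundle over $W$}.
\end{definition}

For $E=0$ and $b=0$ this is $\Delta\times W$. Over a point, with $b=0$, it is a polynomial ellipsoid of the kind found by Bedford and Pinchuk \cite{BP91,BP94}.

As in \cite{Z16}, the base can be read off from the \emph{limit set} of $\Aut(\Omega)$, the set of boundary accumulation points of orbits. If $\Ic(\xi)=\{j\}$, let $\Fc(\xi)$ be the connected component containing $\xi$ of the analytic variety
\[
\{x\in\partial\Omega: F_j(x)=F_j(\xi),\ \Ic(x)=\{j\}\}.
\]

\begin{theorem}\label{thm:main2}
A generic strongly pseudoconvex polyhedron $\Omega$ has non-compact automorphism group if and only if it is biholomorphic to an ellipsoid bundle. In that case the limit set contains a point $\xi$, lying on exactly one face, such that $\Fc(\xi)$ is smooth and $\Omega$ is biholomorphic to an ellipsoid bundle over $\Fc(\xi)$.
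\end{theorem}

Arbitrary weights and arbitrary maps $G$ and $b$ do occur.

\begin{proposition}\label{prop:main3}
Suppose $W$ is a point or a generic strongly pseudoconvex polyhedron, and $E,G,b$ are given as in Definition~\ref{def:bundle} over a neighborhood of $\overline W$. Then the ellipsoid bundle over $W$ is a generic strongly pseudoconvex polyhedron.
\end{proposition}

\subsection{Outline of the proofs}

Following Zimmer \cite{Z16}, we rescale the images of an orbit under the defining maps rather than the domain itself. The rescaling is Pinchuk's \cite{P91}. In our setting it does not identify $\Omega$ directly, since the ranks of the $F_j$ may jump and several faces may constrain the same directions. It does produce a flow, which exhibits $\Omega$ as a tube $\{\im z>Q(g(y))\}$ over a manifold $Y$ (Section~\ref{sec:tube}). The idea of studying such a flow goes back to Bedford and Pinchuk \cite{BP91}. Their analysis uses boundary regularity of the flow, which is not available here.

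In Section~\ref{sec:face} we show that the flow preserves all but one of the maps $F_j$, using an argument of Remmert and Stein \cite{RS60}. This moves the problem away from the corners. In Section~\ref{sec:center} we find an orbit which approaches the remaining face at distance $\epsilon^2$ while its image stays within $O(\epsilon)$ of one fixed point. In Section~\ref{sec:main2} we rescale along this orbit and use resolution of singularities to construct a $\Cb^*$-action on $Y$. This gives Theorem~\ref{thm:main2}, and Theorem~\ref{thm:main1} follows by induction.

\subsection{Basic notation}

\begin{itemize}
\item $\Delta$ is the unit disk, $\Hc$ the upper half plane, and $\Bb^k$ the unit ball of $\Cb^k$.
\item $K_X$ is the Kobayashi distance of $X$, with $K_\Hc(i,is)=\frac12\abs{\log s}$.
\item $e^{tZ}$ is the local flow, in complex time, of a holomorphic vector field $Z$.
\item Limits of maps are locally uniform. The letters $c,C$ denote positive constants which may change from line to line.
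\end{itemize}

\section{Estimates near the faces}

In Sections 2 to 7, $\Omega$ is a generic strongly pseudoconvex polyhedron of dimension $d$, and $p\in\Omega$ is a fixed point.

\subsection{Reduction to convex targets}

Let $D$ be a bounded strongly pseudoconvex domain with $C^2$ boundary. By Forn{\ae}ss's embedding theorem \cite{F76}, there are a bounded strongly convex domain $D'$ with $C^2$ boundary and a holomorphic embedding $\psi$ of a neighborhood of $\overline D$, transverse to $\partial D'$, such that $\psi^{-1}(D')=D$. Composing the $F_j$ with such embeddings changes neither the faces, nor genericity, nor the ranks. So we assume that each $\rho_j$ has positive definite real Hessian on a convex neighborhood of $\overline{D_j}$. Put
\[
\delta_j=-\rho_j\circ F_j,\qquad \delta_{\min}=\min_j\delta_j .
\]
Near $\xi\in\partial\Omega$ the functions $\delta_j$, $j\in\Ic(\xi)$, are part of a real coordinate system. After shrinking $U$ and discarding empty faces, we may therefore assume that $U$ is connected, $\Omega=\{\delta_{\min}>0\}$, and $\overline\Omega=\{\delta_{\min}\ge0\}$. Every face then contains points lying on no other face.

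For $a\in\partial D_j$ define the holomorphic function
\[
h_{j,a}=-2i\,\partial\rho_j(a)(F_j-a),
\]
and let $Q_{j,a}$ be half the real Hessian of $\rho_j$ at $a$. Taylor's formula gives, uniformly in $a,a'\in\partial D_j$ and $x,x'\in\overline\Omega$,
\begin{gather}
\im h_{j,a}\ge\delta_j+c\norm{F_j-a}^2\quad\text{on }\overline\Omega,\label{eq:convex}\\
\delta_j=\im h_{j,a}-Q_{j,a}(F_j-a)+o(\norm{F_j-a}^2)\quad\text{on }U\text{ as }F_j\to a,\label{eq:taylor}\\
\abs{(h_{j,a}-h_{j,a'})(x)-(h_{j,a}-h_{j,a'})(x')}\le C\norm{a-a'}\norm{F_j(x)-F_j(x')}.\label{eq:change}
\end{gather}
In particular $h_{j,a}$ maps $\Omega$ to $\Hc$. If $a$ is a point of $\partial D_j$ nearest to $F_j(x)$, then $\norm{F_j(x)-a}$ and $\abs{h_{j,a}(x)}$ are at most $C\delta_j(x)$.

\subsection{The Kobayashi distance}

If $u:\Omega\to\Hc$ is holomorphic and $K_\Omega(x,x')\le R$, the Schwarz lemma gives
\begin{equation}\label{eq:schwarz}
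\begin{gathered}
\im u(x')\le e^{2R}\im u(x),\qquad \abs{u(x')}\le e^{2R}\abs{u(x)},\\
\abs{u(x')-u(x)}\le C_R\im u(x).
\end{gathered}
\end{equation}
Taking $u=h_{j,a}$ with $a$ nearest to $F_j(x)$ and using \eqref{eq:convex}, we get the following.

\begin{lemma}\label{lem:dist}
If $K_\Omega(x,x')\le R$, then $\delta_j(x')+\norm{F_j(x')-F_j(x)}^2\le Ce^{2R}\delta_j(x)$ for all $j$.
\end{lemma}

So closed $K_\Omega$-balls are compact. We will often use the following consequence. Suppose a sequence of holomorphic maps into $\Omega$ is eventually defined on each compact subset of a connected complex space, and is $K_\Omega$-bounded at one point. Then a subsequence converges to a holomorphic map into $\Omega$.

\subsection{Three lemmas}

\begin{lemma}\label{lem:hopf}
If $u>0$ is continuous and plurisuperharmonic on $\Omega$, then $u\ge c\,\delta_{\min}$.
\end{lemma}

\begin{proof}
It suffices to work in coordinates near a point $\xi\in\partial\Omega$. By genericity, for $x\in\Omega$ near $\xi$ there are uniformly bounded vectors $v_x$ with $2\partial\delta_j(x)v_x=1$ for $j\in\Ic(\xi)$. For these $j$, for a large constant $A$, and for $\zeta$ near $0$,
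\[
\delta_j(x+\zeta v_x)\ge\delta_{\min}(x)+\re\zeta-A\abs{\zeta}^2.
\]
The right side is positive on a disk centered at $1/(2A)$, and the distance from $0$ to the edge of this disk is comparable to $\delta_{\min}(x)$. The disk is mapped into $\Omega$, and the concentric disk of half the radius is mapped into a fixed compact subset of $\Omega$. Now apply Hopf's lemma on the disk.
\end{proof}

\begin{lemma}\label{lem:field}
Suppose $\xi\in\partial\Omega$ and $k\in I\subset\Ic(\xi)$. Put $h_j=h_{j,F_j(\xi)}$ for $j \in I$, and
\[
\Kc=\{x\in\overline\Omega:F_j(x)=F_j(\xi)\text{ for }j\in I\}.
\]
There is a holomorphic vector field $Z$ near $\Kc$ with $Zh_k=1$ and $Zh_j=0$ for $j\in I\setminus\{k\}$.
\end{lemma}

\begin{proof}
Fix a neighborhood $V\Subset U$ of $\overline\Omega$. For small $\epsilon$ the sets
\[
\{x\in V:\delta_{\min}(x)>-\epsilon,\ \norm{F_j(x)-F_j(\xi)}<\epsilon\text{ for }j\in I\}
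\]
are mapped properly into convex domains by $(F_1,\dots,F_N)$. So they are Stein, and they form a neighborhood basis of $\Kc$. By genericity the forms $dh_j$, $j\in I$, are independent along $\Kc$, hence on one of these sets. Cartan's Theorem B gives $Z$.
\end{proof}

\begin{lemma}\label{lem:slope}
Let $B$ be a connected complex manifold and $\beta:B\to(0,\infty)$ a continuous function. Suppose $H:\{(t,x) \in \Cb \times B:\im t>-\beta(x)\}\to\Hc$ is holomorphic. Then there is a constant $\alpha\ge0$ such that, for every $x\in B$,
\[
\lim_{s\to\infty}\frac{H(is,x)}{is}=\alpha\quad\text{and}\quad\im H(0,x)\ge\alpha\beta(x).
\]
\end{lemma}

\begin{proof}
The Julia--Wolff theorem gives this for each $x$, with a number $\alpha(x)\ge0$. The maps $H(is,\cdot)/s:B\to\Hc$ form a normal family, so their pointwise limit $i\alpha(\cdot)$ is holomorphic. Being purely imaginary, it is constant.
\end{proof}

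\section{Rescaling along an orbit}\label{sec:tube}

Suppose $\varphi_n\in\Aut(\Omega)$ and $x_n=\varphi_n(p)\to\xi\in\partial\Omega$. After passing to a subsequence there is an index $k$ with
\[
\epsilon_n^2:=\delta_k(x_n)=\delta_{\min}(x_n).
\]
Choose $a_n\in\partial D_k$ with $\norm{F_k(x_n)-a_n}=O(\epsilon_n)$; nearest points will do. Put $Q=Q_{k,F_k(\xi)}$, $c_n=\re h_{k,a_n}(x_n)$, and
\[
z_n=\frac{h_{k,a_n}\circ\varphi_n-c_n}{\epsilon_n^2},\qquad g_n=\frac{F_k\circ\varphi_n-a_n}{\epsilon_n}.
\]

\begin{proposition}\label{prop:tube}
After passing to a subsequence, the following hold.
\begin{enumerate}
\item The maps $\varphi_n,z_n,g_n$ converge to holomorphic maps $\pi,z,g$, and
\[
\epsilon_n^{-2}\,\delta_k\circ\varphi_n\to\tau:=\im z-Q(g)>0.
\]
\item There is a holomorphic flow $T_t(x)\in\Omega$, defined for $\im t>-\tau(x)$, with
\[
z\circ T_t=z+t,\qquad g\circ T_t=g,\qquad\pi\circ T_t=\pi .
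\]
\item The space $Y$ of orbits of this flow is a connected complex manifold, and $x\mapsto(z(x),[x])$ is a biholomorphism from $\Omega$ onto
\[
\{(z,y)\in\Cb\times Y:\im z>Q(g(y))\}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By \eqref{eq:taylor}, $z_n(p)$ stays in a compact subset of $\Hc$. So $z_n$ is locally bounded, and then so is $g_n$ by \eqref{eq:convex}. The formula for $\tau$ follows from \eqref{eq:taylor}. By Lemma~\ref{lem:dist}, on each compact set we have $\delta_j\circ\varphi_n\ge c\,\delta_j(x_n)\ge c\,\epsilon_n^2$ for all $j$. In particular $\tau>0$.

(2) Take $\Kc$ and $Z$ from Lemma~\ref{lem:field} with $I=\Ic(\xi)$. By Lemma~\ref{lem:dist}, $\varphi_n(x)$ tends to $\Kc$ locally uniformly in $x$. Along $\Kc$ we have $d\delta_j=\im dh_j$ for $j\in I$. So, locally uniformly in $(t,x)$,
\[
\delta_j\big(e^{t\epsilon_n^2Z}\varphi_n(x)\big)=\delta_j(\varphi_n(x))+\epsilon_n^2\im(t\,Zh_j)+o(\epsilon_n^2)\qquad(j\in I).
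\]
The other $\delta_j$ stay bounded below. Hence the maps $(t,x)\mapsto\varphi_n^{-1}e^{t\epsilon_n^2Z}\varphi_n(x)$ are eventually defined on each compact subset of $\{\im t>-\tau(x)\}$. They equal $x$ when $t=0$, so a subsequence converges to a map $T_t(x)$ into $\Omega$. The flow law passes to the limit. The map $e^{t\epsilon_n^2Z}$ moves points by $O(\epsilon_n^2)$ and changes $h_{k,a_n}$ by $(t+o(1))\epsilon_n^2$. This gives the three identities.

(3) The function $z$ maps the orbit of $x$ bijectively onto $\{\im z>Q(g(x))\}$. For $s>0$ the set $Y_s=\{z=is\}$ is a submanifold of $\Omega$, and it meets exactly those orbits on which $Q(g)<s$. For $s<s'$ the map $T_{i(s'-s)}$ identifies $Y_s$ with an open subset of $Y_{s'}$. So $Y$ is the increasing union of the manifolds $Y_s$, and (3) follows.
\end{proof}

Since orbits are half planes, for $x \in \Omega$ and $s\ge0$ we have
\begin{equation}\label{eq:ray}
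\tau(T_{is}x)=\tau(x)+s,\qquad K_\Omega(x,T_{is}x)\le\tfrac12\log\frac{\tau(x)+s}{\tau(x)}.
\end{equation}
For real $t$ the maps $T_t$ are automorphisms, and their orbits are not relatively compact.

\section{The flow moves only one face}\label{sec:face}

In this section $T$, $z$, $g$, and $\tau$ are as in Proposition~\ref{prop:tube}.

\begin{proposition}\label{prop:oneface}
There is an index $j_0$ such that $F_j\circ T_t=F_j$ for all $j\ne j_0$ and all $t$.
\end{proposition}

For a compact set $L\subset\Omega$ let $L^\downarrow=\{T_{-is}x:x\in L,\ 0\le s<\tau(x)\}$. Then
\begin{equation}\label{eq:comparable}
c_L\,\tau\le\delta_{\min}\le C\tau\quad\text{on }L^\downarrow.
\end{equation}
The first inequality follows from \eqref{eq:ray} and Lemma~\ref{lem:dist}. The second is Lemma~\ref{lem:hopf}, which applies because $Q$ is convex.

\begin{lemma}\label{lem:unique}
There is $\epsilon=\epsilon(L)>0$ such that at each point of $L^\downarrow\cap\{\tau<\epsilon\}$ exactly one index $j$ satisfies $\delta_j=\delta_{\min}$.
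\end{lemma}

\begin{proof}
Otherwise, after relabeling, there are $w_n\in L^\downarrow$ with $w_n\to\eta\in\partial\Omega$ and
\[
r_n:=\delta_1(w_n)=\delta_2(w_n)=\delta_{\min}(w_n).
\]
Work in coordinates near $\eta$. By genericity there are vectors $v_1,v_2$ such that, for $j\in\Ic(\eta)$, $dh_{j,F_j(\eta)}(v_l)$ at $\eta$ equals $1$ if $j=l$ and $0$ otherwise. For $\zeta\in\Hc^2$ put
\[
\psi_n(\zeta)=w_n+r_n\big((\zeta_1-i)v_1+(\zeta_2-i)v_2\big).
\]
Then $r_n^{-1}\delta_j\circ\psi_n\to\im\zeta_j$ for $j=1,2$, and $\psi_n$ eventually maps each compact set into $\Omega$.

The domain $S=\{\im z>Q(g)\}\subset\Cb\times\Cb^{n_k}$ is biholomorphic to a ball. It is homogeneous under affine maps which multiply $\im z-Q(g)$ by constants. By \eqref{eq:comparable}, $\tau(w_n)$ is comparable to $r_n$. So after composing $(z,g)\circ\psi_n$ with such affine maps and passing to a subsequence, we get a holomorphic limit $\Psi=(z',g'):\Hc^2\to S$ with
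\[
r_n^{-1}\,\tau\circ\psi_n\to\tau':=\im z'-Q(g')>0.
\]

We claim that $\tau'(\zeta)\le C\im\zeta_j$ for $j=1,2$. Let $a_n'\in\partial D_j$ be nearest to $F_j(w_n)$. A subsequence of the functions
\[
r_n^{-1}h_{j,a'_n}\big(T_{r_nt}\,\psi_n(\zeta)\big)
\]
converges to a holomorphic map $H:\{\im t>-\tau'(\zeta)\}\to\Hc$, and $\im H(0,\zeta)=\im\zeta_j$ by \eqref{eq:taylor}. For fixed $s>0$ and large $n$ we have $T_{ir_ns}w_n\in L^\downarrow$. So \eqref{eq:convex} and \eqref{eq:comparable} give $\im H(is,(i,i))\ge c_Ls$. Thus the constant $\alpha$ of Lemma~\ref{lem:slope} is positive, and $\im\zeta_j\ge\alpha\tau'(\zeta)$, as claimed.

Now regard $\Psi$ as a map into a ball, and fix $\zeta_2,\zeta_2'\in\Hc$. By the claim, $\Psi(\zeta_1,\zeta_2)$ tends to the sphere as $\im \zeta_1\to0$. By Lemma~\ref{lem:dist} for the ball, $\Psi(\zeta_1,\zeta_2)-\Psi(\zeta_1,\zeta_2')$ then tends to $0$. So this difference vanishes identically, and $\tau'$ does not depend on $\zeta_2$. This contradicts $0<\tau'\le C\im\zeta_2$.
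\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:oneface}]
If $L$ is connected and $\epsilon$ is small, then $L^\downarrow\cap\{\tau<\epsilon\}$ is connected. So the index in Lemma~\ref{lem:unique} is constant on this set. Exhausting $\Omega$ by connected compact sets, we find one index $j_0$ which serves for all $L$.

Let $J$ be the set of indices $j$ for which $F_j$ is not invariant under the flow. For each $l\in J$ choose a real $t$ and a component $u_l\not\equiv0$ of $F_l\circ T_{i+t}-F_l\circ T_i$. The functions $u_l$ are bounded, and $\abs{u_l}^2\le C\,\delta_l\circ T_i$ by Lemma~\ref{lem:dist}. Put $u=\prod_{l\in J}u_l$.

Fix $j\in J$. By Rad\'o's theorem, $u$ cannot tend to zero along an open piece of the $j$-th face. So there are points $w_n\to\eta$ with $\Ic(\eta)=\{j\}$ and $\abs{u(w_n)}\ge c$. For $l\in J$ this gives $\delta_l(T_iw_n)\ge c$. For $l\notin J$ we have $\delta_l(T_iw_n)=\delta_l(w_n)\ge c$. So the points $T_iw_n$ lie in a compact set $L \subset \Omega$. Hence $w_n\in L^\downarrow$, and $\tau(w_n)\to0$ by \eqref{eq:comparable}. Since $\delta_{\min}(w_n)=\delta_j(w_n)$ for large $n$, we conclude that $j=j_0$.
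\end{proof}

\section{Finding a centered orbit}\label{sec:center}

In this section and the next, $\Aut(\Omega)$ is non-compact. Relabel so that $j_0=1$ in Proposition~\ref{prop:oneface}, and abbreviate
\[
F=F_1,\quad D=D_1,\quad\delta=\delta_1,\quad h_a=h_{1,a},\quad F_*=(F_2,\dots,F_N),\quad D_*=\prod_{j\ge2}D_j .
\]
Let $a_x\in\partial D$ denote a point nearest to $F(x)$. Define
\[
\Gamma=\{\varphi\in\Aut(\Omega):F_*\circ\varphi=F_*\},\qquad\Oc=\Gamma\cdot p .
\]
By Proposition~\ref{prop:oneface} the orbit $\Oc$ is not relatively compact in $\Omega$. Its boundary accumulation points lie on the first face only. If Proposition~\ref{prop:tube} is applied to a sequence in $\Gamma$, then $k=1$ and $F_*\circ\pi=F_*$, so the resulting flow preserves $F_*$.

\begin{proposition}\label{prop:center}
There are $a\in\partial D$ and $x_n\in\Oc$ with $\delta(x_n)\to0$ and $\norm{F(x_n)-a}^2\le C\delta(x_n)$.
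\end{proposition}

Suppose first that there is $R$ with the following property: for each $x\in\Oc$ with $\delta(x)<1/R$ there is $x'\in\Oc$ with $K_\Omega(x,x')\le R$ and $\delta(x')\le\delta(x)/4$. Iterating gives a sequence $x_n$ with $\norm{F(x_{n+1})-F(x_n)}\le C\delta(x_n)^{1/2}$, by Lemma~\ref{lem:dist}. Summing a geometric series proves the proposition in this case.

So we may assume that no such $R$ exists. Choose $\varphi_n\in\Gamma$ so that the property fails at $\varphi_n(p)$ for $R=n$, and apply Proposition~\ref{prop:tube}. We obtain $T$, $z$, and $\tau$ with
\begin{equation}\label{eq:taubelow}
\tau\ge1/4\quad\text{on }\Oc .
\end{equation}

\subsection{A Julia inequality}

\begin{lemma}\label{lem:julia}
There is $a\in\partial D \cap F(\overline\Omega)$ such that $\tau\abs{h_a}^2\le C\delta$ on $\Omega$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:hopf}, applied to $\im(-1/z)$, gives $\delta(T_{is}p)\le C/s$ for large $s$. Using \eqref{eq:ray} and Lemma~\ref{lem:dist} on dyadic intervals, we see that $F(T_{is}p)$ converges to a point $a\in\partial D$, with error $O(s^{-1/2})$. By \eqref{eq:taylor}, $\im h_a(T_{is}p)\le C/s$. By the Schwarz lemma the $s$-derivative of $h_a(T_{is}p)$ is $O(s^{-2})$, so $\abs{h_a(T_{is}p)}\le C/s$. Lemma~\ref{lem:slope}, applied to $-1/h_a(T_tx)$, now gives $\alpha>0$ such that
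\[
\lim_{s \to \infty} s\abs{h_a(T_{is}x)}=1/\alpha\quad\text{for every }x\in\Omega.
\]

Fix $x$ and put $\mu=\abs{h_a(x)}$. Choose $s'>0$ so that $x'=T_{is'}x$ satisfies $\abs{h_a(x')}=\mu/2$, and put $\Lambda=(\tau(x)+s')/\tau(x)$. For $s>s'$, \eqref{eq:schwarz} and \eqref{eq:ray} give
\[
\frac\mu2\le\frac{\tau(x)+s}{\tau(x)+s'}\abs{h_a(T_{is}x)},\qquad\text{hence}\qquad\mu\le\frac{2}{\alpha\Lambda\tau(x)} .
\]
On the other hand, \eqref{eq:schwarz}, \eqref{eq:ray}, and Lemma~\ref{lem:dist} show that $\abs{h_{a_x}(x)}$, $\abs{h_{a_x}(x')}$, and $\norm{F(x')-F(x)}^2$ are at most $C\Lambda\delta(x)$. Also $\norm{a-a_x}^2\le C\mu$ by \eqref{eq:convex}. So \eqref{eq:change} gives
\[
\mu/2\le\abs{h_a(x')-h_a(x)}\le C\Lambda\delta(x)+C\sqrt{\mu\Lambda\delta(x)},
\]
and therefore $\mu\le C\Lambda\delta(x)$. Multiplying the two bounds for $\mu$ proves the lemma.
\end{proof}

\subsection{Walking along the face}

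Fix the point $a$ of Lemma~\ref{lem:julia}.

\begin{lemma}\label{lem:step}
If $x\in\Oc$ and $F(x)$ is close enough to $a$, then for either choice of sign there is $x'\in\Oc$ with
\[
\pm\re\big(h_a(x')-h_a(x)\big)\ge c\,\delta(x)^{1/2},\qquad\delta(x')+\norm{F(x')-F(x)}^2\le C\delta(x).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:field} there is a vector field $Z$ near $\Kc=\overline\Omega\cap F^{-1}(a)$ with $Zh_a=1$. For $F(x)$ near $a$, the fields $Z_x=Z/(Zh_{a_x})$ are holomorphic and uniformly bounded on a fixed neighborhood of $\Kc$. For $\sigma\in[-1,1]$ put
\[
\epsilon=\delta(x)^{1/2},\qquad\Phi_{x,\sigma}=e^{\sigma\epsilon Z_x}.
\]
This map adds the real number $\sigma\epsilon$ to $h_{a_x}$ and moves points by $O(\abs\sigma\epsilon)$. So by \eqref{eq:taylor}, for each fixed $R$ and as $F(x)\to a$,
\begin{equation}\label{eq:almost}
\delta\circ\Phi_{x,\sigma}=\delta+O(\abs\sigma\epsilon^2)+o(\epsilon^2)\quad\text{on }\overline\Omega\cap\{\norm{F-a_x}\le R\epsilon\}.
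\end{equation}
In particular $\Phi_{x,\sigma}(x)\in\Omega$ when $\abs\sigma$ and $\norm{F(x)-a}$ are small.

We claim that there is $\sigma_0>0$ such that $K_\Omega(\Phi_{x,\sigma}(x),\Oc)<1$ whenever $x\in\Oc$, $\abs\sigma\le\sigma_0$, and $\norm{F(x)-a}\le\sigma_0$. If not, then by continuity in $\sigma$ there are $\gamma_n\in\Gamma$ and $\sigma_n\to0$ such that $x_n=\gamma_n(p)$ and $\Phi_n=\Phi_{x_n,\sigma_n}$ satisfy
\[
F(x_n)\to a,\qquad K_\Omega(\Phi_n(x_n),\Oc)=1 .
\]
Choose $\gamma_n'\in\Gamma$ with $K_\Omega(\Phi_n(x_n),\gamma_n'(p))\le2$. On each compact set, Lemma~\ref{lem:dist} shows that the images of both $\gamma_n$ and $\gamma'_n$ satisfy $\delta\ge c\,\delta(x_n)$ and $\norm{F-a_{x_n}}^2\le C\delta(x_n)$. By \eqref{eq:almost}, the maps
\[
\theta_n=(\gamma_n')^{-1}\Phi_n\gamma_n\quad\text{and}\quad\theta_n^{-1}=\gamma_n^{-1}\Phi_n^{-1}\gamma_n'
\]
are eventually defined on each compact subset of $\Omega$. Since $K_\Omega(\theta_n(p),p)\le2$, subsequences of both converge to maps into $\Omega$. So $\theta=\lim\theta_n$ is an automorphism. It preserves $F_*$ because $\Phi_n\to\id$, and thus $\theta\in\Gamma$. But $K_\Omega(\theta(p),\Oc)=1$, which is absurd. This proves the claim.

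Now choose $x'\in\Oc$ within distance $1$ of $\Phi_{x,\pm\sigma_0}(x)$. By \eqref{eq:schwarz},
\[
h_{a_x}(x')=\pm\sigma_0\epsilon+O(\epsilon^2).
\]
Taking imaginary parts and using \eqref{eq:convex} gives the second inequality of the lemma. Then \eqref{eq:change} gives
\[
h_a(x')-h_a(x)=\pm\sigma_0\epsilon+O(\epsilon^2+\norm{a-a_x}\epsilon),
\]
which implies the first when $F(x)$ is close enough to $a$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:center}]
By \eqref{eq:taubelow} and Lemma~\ref{lem:julia}, $\abs{h_a}\le C\delta^{1/2}$ on $\Oc$. Fix a small $\eta>0$. Since $\inf_\Oc\delta=0$, \eqref{eq:convex} shows that there is $w_0\in\Oc$ with $\abs{h_a(w_0)}<\eta$ and $\norm{F(w_0)-a}<\eta$. Assume that $\re h_a(w_0)\ge0$; the other case is symmetric.

Apply Lemma~\ref{lem:step} repeatedly with the plus sign to get $w_1,w_2,\dots \in \Oc$, and put $\ell_k=\re h_a(w_k)$. Each step moves $F$ by at most a constant times the increase in $\ell_k$. So
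\[
\norm{F(w_k)-a}\le\eta+C\ell_k ,
\]
and we can continue as long as $\ell_k<\eta$. Moreover $\ell_1>0$ and $\ell_{k+1}-\ell_k\ge c\,\delta(w_k)^{1/2}\ge c\,\ell_k$. So there is a first $k$ with $\ell_k\ge\eta$. For this $k$,
\[
\norm{F(w_k)-a}\le C\ell_k\le C\delta(w_k)^{1/2},\qquad\delta(w_k)\le C\delta(w_{k-1})\le C\eta .
\]
The constants do not depend on $\eta$, so letting $\eta\to0$ finishes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:main2}}\label{sec:main2}

The maps $\zeta=(z-i)/(z+i)$ and $v\mapsto(1-\zeta)^{1/q}\cdot v$ transform the tube
\begin{equation}\label{eq:model}
\left\{(z,v)\in\Cb\times E:\im z>\norm{G(v)+b(w)}^2\right\}
\end{equation}
biholomorphically into the ellipsoid bundle $\Ec$, since $1-\abs\zeta^2=\abs{1-\zeta}^2\im z$. Real translations in $z$ show that $\Aut(\Ec)$ is non-compact. It remains to put $\Omega$ in the form \eqref{eq:model} when $\Aut(\Omega)$ is non-compact.

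\subsection{Rescaling the centered orbit}

Take $a$ and $x_n=\varphi_n(p)$, $\varphi_n\in\Gamma$, from Proposition~\ref{prop:center}. We may assume that $x_n\to\xi$. Then $F(\xi)=a$ and $\Ic(\xi)=\{1\}$. Write $\Fc=\Fc(\xi)$ and $h=h_a$. Apply Proposition~\ref{prop:tube} with $a_n=a$, and identify $\Omega$ with the resulting tube over $Y$. The maps $g$, $\pi$, and $F_*=F_*\circ\pi$ are defined on $Y$, and $\pi(Y)\subset\Fc$ because $Y$ is connected. Since $c_n=O(\epsilon_n)$, we may assume that $c_n/\epsilon_n\to\kappa\in\Rb$.

Let $Z$ be a vector field near $\Kc=\overline\Omega\cap F^{-1}(a)$ with $Zh=1$. Near $\Kc$ define
\[
\Sigma=\{h=0\},\qquad\nu(x)=e^{-h(x)Z}x\in\Sigma,\qquad f=F\circ\nu-a,\qquad\beta=ZF .
\]
Then $f$ is constant along the flow of $Z$, and
\begin{equation}\label{eq:expand}
F-a=f+h\beta+O(\abs h^2).
\end{equation}
Since $h\circ\varphi_n/\epsilon_n\to\kappa$, it follows that
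\[
G:=\lim_{n \to \infty}\frac{f\circ\varphi_n}{\epsilon_n}=g-\kappa\,\beta\circ\pi .
\]
So $G$ is a holomorphic map on $Y$, and $g-G$ is bounded.

\subsection{Constructing disks}

\begin{lemma}\label{lem:disk}
Suppose $w_n\in\Sigma$ and $w_n\to w\in\Fc$. After passing to a subsequence there are an integer $l\ge1$ and holomorphic maps $\phi_n:\{\abs\lambda<2\}\to\Sigma$, converging uniformly to $w$, such that $\phi_n(0)=w$, $\phi_n(1)=w_n$, and, uniformly in $\lambda$,
\[
f(\phi_n(\lambda))=\lambda^lf(w_n)+o(\norm{f(w_n)}).
\]
\end{lemma}

\begin{proof}
If $f$ vanishes near $w$, use linear disks in a chart. Otherwise we use Hironaka's principalization theorem \cite{H64,BM97}. It gives a proper holomorphic map $\mu$ from a complex manifold onto a neighborhood of $w$ in $\Sigma$, such that the components of $f\circ\mu$ generate an ideal which is locally generated by one monomial. Lift $w_n$ to points $\hat w_n$, which we may assume converge to a point $\hat w$. In suitable coordinates $u$ centered at $\hat w$ we have $f\circ\mu=u^\alpha e(u)$ with $e(0)\ne0$. Here $\abs\alpha\ge1$, since $f(w)=0$. Take $\phi_n(\lambda)=\mu(\lambda\hat w_n)$ and $l=\abs\alpha$.
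\end{proof}

Given $R>0$, choose $A$ large depending on $R$, and put $s_n=c_n+iA\epsilon_n^2$. We may arrange the following two properties.
\begin{enumerate}
\item[(A1)] If $\norm{G(y)}<R$, then $(iA,y)\in\Omega$.
\item[(A2)] If $w_n\in\Sigma$ converges to a point of $\Fc$, $\norm{f(w_n)}\le2R\epsilon_n$, and $\abs{s-s_n}\le\epsilon_n^2$, then $e^{sZ}w_n\in\Omega$ for large $n$.
\end{enumerate}
Indeed, (A1) holds because $g-G$ is bounded. In (A2), the point $e^{sZ}w_n$ satisfies $\im h\ge(A-1)\epsilon_n^2$. By \eqref{eq:expand} it also satisfies $\norm{F-a}\le(2R+C)\epsilon_n$ for large $n$, with $C$ independent of $A$. So $\delta>0$ there by \eqref{eq:taylor}, while the other $\delta_j$ are positive near $\Fc$.

\begin{lemma}\label{lem:bounded}
Suppose that, along a sequence of indices $n$, points $x_n'\in\Omega$ satisfy
\[
x_n'\to w\in\Fc,\qquad\norm{f(x_n')}\le R\epsilon_n,\qquad h(x_n')=s_n+o(\epsilon_n^2).
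\]
Then $K_\Omega(x_n',e^{s_nZ}\xi)$ is bounded along a subsequence.
\end{lemma}

\begin{proof}
Put $w_n=\nu(x_n')$. The following disks lie in $\Omega$ for large $n$ by (A2). The disk $s\mapsto e^{sZ}w_n$, $\abs{s-s_n}<\epsilon_n^2$, shows that $K_\Omega(x_n',e^{s_nZ}w_n)\to0$. The disk $\lambda\mapsto e^{s_nZ}\phi_n(\lambda)$, $\abs\lambda^l<3/2$, with $\phi_n$ from Lemma~\ref{lem:disk}, bounds the distance from $e^{s_nZ}w_n$ to $e^{s_nZ}w$. Finally, $w$ and $\xi$ are joined by a finite chain of relatively compact holomorphic disks in the connected complex space $\Fc$. Since $f=0$ on $\Fc$, the image of this chain under $e^{s_nZ}$ bounds the distance from $e^{s_nZ}w$ to $e^{s_nZ}\xi$.
\end{proof}

If $\norm{G(y)}<R$, then $x_n'=\varphi_n(iA,y)$ satisfies the hypotheses of Lemma~\ref{lem:bounded} for large $n$, with $w=\pi(y)$.

\begin{lemma}\label{lem:proper}
The map $P=(G,F_*):Y\to\Cb^{n_1}\times D_*$ is proper and has finite fibers. In particular $Y$ is Stein.
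\end{lemma}

\begin{proof}
Suppose $P(y_k)$, $k\ge0$, stays in a compact set, and choose $R>\sup\norm{G(y_k)}$. We may assume that $\pi(y_k)$ converges. The limit lies in $\Fc$, because $F_*(\pi(y_k))$ stays in a compact subset of $D_*$. If the indices $n(k)$ grow fast enough, then Lemma~\ref{lem:bounded} applies to both $\varphi_{n(k)}(iA,y_k)$ and $\varphi_{n(k)}(iA,y_0)$. So $K_\Omega((iA,y_k),(iA,y_0))$ is bounded along a subsequence, and $y_k$ has a convergent subsequence. Thus $P$ is proper. Each compact subset of $Y$ lies in some $Y_s\subset\Cb^M$, so the fibers of $P$ are finite.
\end{proof}

\subsection{Constructing a $\Cb^*$-action}

\begin{lemma}\label{lem:action}
There are an integer $q\ge1$ and a holomorphic action $(\lambda,y)\mapsto\lambda\cdot y$ of the multiplicative monoid $\Cb$ on $Y$ such that $G(\lambda\cdot y)=\lambda^qG(y)$ and $F_*(\lambda\cdot y)=F_*(y)$.
\end{lemma}

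\begin{proof}
Fix $y \in Y$ and $R>\norm{G(y)}$. Put $x_n'=\varphi_n(iA,y)$ and apply Lemma~\ref{lem:disk} to $w_n=\nu(x_n')$. By (A2), for large $n$ the maps
\[
t\mapsto\varphi_n^{-1}\Big(e^{h(x_n')Z}\phi_n\big(e^{t/l}\big)\Big),\qquad\abs t<1/2,
\]
are disks in $\Omega$ centered at $(iA,y)$. Pass to a limit and project to $Y$. We get a holomorphic disk $\chi_y$ in $Y$ with
\[
\chi_y(0)=y,\qquad P(\chi_y(t))=(e^tG(y),F_*(y)).
\]

Since $P$ is finite, it is an immersion outside a proper analytic subset of $Y$. There the equation $dP(V)=(G,0)$ has the unique solution $V(y)=\chi_y'(0)$, so $V$ is a holomorphic vector field. As $y$ ranges over a compact set, the disks $\chi_y$ stay in a compact set by Lemma~\ref{lem:proper}. By the Cauchy estimates $V$ is locally bounded, so it extends holomorphically to $Y$. It is complete in complex time, again because $P$ is proper.

The automorphism $e^{2\pi iV}$ preserves each fiber of $P$. So some power $e^{2\pi iqV}$ fixes a point at which $P$ is an immersion. This power is the identity near that point, hence everywhere. Thus $\lambda\cdot y=e^{q(\log\lambda)V}y$ defines an action of $\Cb^*$ with the stated properties. By properness, $\lambda\cdot y$ stays in a compact set as $\lambda\to0$, locally uniformly in $y$. So the action extends to $\lambda=0$ by Riemann's theorem.
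\end{proof}

\subsection{Analyzing $Y$}

The map $\pr(y)=0\cdot y$ is a holomorphic retraction, so its image $W$ is a closed connected submanifold of $Y$. We have $W=\{G=0\}$, since the orbit of a zero of $G$ lies in a finite fiber of $P$. The bounded map $\pi$ is constant on each curve $\Cb\cdot y$. Hence
\begin{equation}\label{eq:g}
g=G+b\circ\pr,\qquad\text{where }b=\kappa\,\beta\circ\pi|_W\text{ is bounded.}
\end{equation}

\begin{lemma}\label{lem:base}
The map $\pi:W\to\Fc$ is a biholomorphism. In particular $\Fc$ is smooth.
\end{lemma}

\begin{proof}
By (A2), the maps $\varphi_n^{-1}\circ e^{s_nZ}$ are eventually defined on each compact subset of $\Fc$. By Lemma~\ref{lem:bounded}, a subsequence is $K_\Omega$-bounded at $\xi$. Pass to a limit and project to $Y$. We get a holomorphic map $\iota:\Fc\to Y$ with $\pi\circ\iota=\id$ and $G\circ\iota=0$. So $\iota\circ\pi$ is a holomorphic retraction of the connected manifold $W$. It has finite fibers by Lemma~\ref{lem:proper}, so it is the identity.
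\end{proof}

Let $E=\ker d(\pr)|_W$. This is the normal bundle of $W$. The monoid $\Cb$ acts on its fibers linearly, with $0$ acting as zero. So $E$ splits into weight bundles $E_k$, $k\ge1$.

\begin{lemma}\label{lem:linear}
There is an equivariant biholomorphism $Y\to E$ which commutes with the projections to $W$.
\end{lemma}

\begin{proof}
We use H.~Cartan's averaging argument. Since $Y$ is Stein, Theorem B gives a section $\psi$ of $\pr^*E$ which vanishes on $W$ and whose normal derivative along $W$ is the identity. Regard $\psi$ as a map $Y\to E$ and put
\[
\tilde\psi(y)=\frac1{2\pi}\int_0^{2\pi}e^{-i\theta}\cdot\psi(e^{i\theta}\cdot y)\,d\theta .
\]
This map is equivariant, commutes with the projections, and is biholomorphic near each point of $W$. The action contracts each fiber of $Y$ and of $E$ to its base point. So $\tilde\psi$ is bijective and locally biholomorphic everywhere.
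\end{proof}

Finally, write $Q(u)=\norm{Bu}^2+\re p_2(u)$, where $B$ is an invertible matrix and $p_2$ is a holomorphic quadratic form. Replace $z$ by $z-ip_2(g)$, and $G,b$ by $BG,Bb$. By \eqref{eq:g} and Lemmas~\ref{lem:base} and~\ref{lem:linear}, $\Omega$ takes the form \eqref{eq:model} over $\Fc(\xi)$. This proves Theorem~\ref{thm:main2}.\qed

\section{Proof of Theorem~\ref{thm:main1}}

Now suppose that each face has constant Levi rank and that $\Aut(\Omega)$ is non-compact. We keep the notation of Section~\ref{sec:main2}, without the final change of $z$, $G$, and $b$. Let $k$ be the rank of $dF$ on the first face. A holomorphic function vanishing on a real hypersurface vanishes identically, so $\rank dF\le k$ on all of $U$. Hence $F$ has constant rank $k$ near $\xi$.

\begin{lemma}\label{lem:split}
There is a biholomorphism $\Theta:\Bb^k\times\Fc\to\Omega$ such that $F_*\circ\Theta$ depends only on the second variable and $F\circ\Theta$ only on the first.
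\end{lemma}

\begin{proof}
The map $F$ sends a small neighborhood $V$ of $\xi$ onto a $k$-dimensional submanifold $S$ through $a$. By genericity the linear form $\ell=-2i\,\partial\rho_1(a)$ is non-zero on $T_aS$. On the non-empty open set $\pi^{-1}(V) \subset \Omega$, and hence everywhere, $g=\lim(F\circ\varphi_n-a)/\epsilon_n$ takes values in the affine space
\[
L=\{u\in T_aS:\ell(u)=\kappa\},
\]
which has dimension $k-1$. By Lemma~\ref{lem:proper}, $(g,\pi):Y\to L\times\Fc$ is a finite proper map between connected manifolds of dimension $d-1$.

After shrinking $V$, choose coordinates on $V$ of the form $(h,\ell'\circ(F-a),u)$, where $\ell':\Cb^{n_1}\to\Cb^{k-1}$ is linear. The maps $(z_n,\ell'\circ g_n,u\circ\varphi_n)$ are eventually injective on each compact subset of $\pi^{-1}(V)$. Their limit $(z,\ell'\circ g,u\circ\pi)$ has finite fibers, so it is injective by Hurwitz's theorem. Thus $(g,\pi)$ has degree one and is a biholomorphism. Therefore
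\[
\Omega\cong\{(z,u)\in\Cb\times L:\im z>Q(u)\}\times\Fc\cong\Bb^k\times\Fc .
\]
Let $\Theta:\Bb^k\times\Fc\to\Omega$ be this identification. Since $F_*=F_*\circ\pi$, the map $F_*\circ\Theta$ depends only on the second variable.

Fix $w,w'\in\Fc$ and let $u\to\partial\Bb^k$. Then $\Theta(u,w)\to\partial\Omega$ with $F_*$ fixed, so $\delta(\Theta(u,w))\to0$. By Lemma~\ref{lem:dist}, $F(\Theta(u,w))-F(\Theta(u,w'))\to0$. By the maximum principle this difference vanishes identically.
\end{proof}

\begin{lemma}\label{lem:induct}
If $k<d$, then $\Fc$ is biholomorphic to a generic strongly pseudoconvex polyhedron defined by restrictions of $F_2,\dots,F_N$, and these restrictions have the same ranks on the faces as the original maps.
\end{lemma}

\begin{proof}
Write $F(\Theta(u,w))=\hat F(u)$, and choose $u_0$ with $\rank d\hat F_{u_0}=k$. Put
\[
\Omega'=\Theta(\{u_0\}\times\Fc),\qquad U'=\{x\in U:F(x)=\hat F(u_0),\ \rank dF_x=k\}.
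\]
Then $U'$ is a locally closed submanifold of dimension $d-k$.

Let $x=\lim\Theta(u_0,w_n)$ be any point of $\overline{\Omega'}$. A subsequence of $\Theta(\cdot,w_n)$ converges to a holomorphic map $\psi:\Bb^k\to\overline\Omega$ with $\psi(u_0)=x$, $F\circ\psi=\hat F$, and $F_*\circ\psi$ constant. So $\Lambda=d\psi_{u_0}(\Cb^k)$ is a $k$-dimensional subspace on which $dF$ is injective and $dF_*$ vanishes. Hence $x\in U'$ and
\[
T_xU=T_xU'\oplus\Lambda .
\]
It follows that $\Omega'\Subset U'$. Being a closed connected submanifold of $\Omega$ of dimension $d-k$, $\Omega'$ is a component of $\{x\in U':F_*(x)\in D_*\}$. Since $dF_*$ vanishes on $\Lambda$, restricting to $T_xU'$ preserves both the independence of the forms $\partial\delta_j$, $j\in\Ic(x)$, and the ranks of the maps $dF_j$, $j\ge2$.
\end{proof}

By Lemma~\ref{lem:split}, $\Omega\cong\Bb^k\times\Fc$. If $\Aut(\Fc)$ is compact, we are done. Otherwise Lemma~\ref{lem:induct} shows that $\Fc$ satisfies the hypotheses of Theorem~\ref{thm:main1} in lower dimension, with the first face removed. Induction on $d$ completes the proof.\qed

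\section{Proof of Proposition~\ref{prop:main3}}

As in the proof of Lemma~\ref{lem:field}, $\overline W$ has arbitrarily small Stein neighborhoods. Over such a neighborhood $\Cb\times E$ is Stein, so it embeds in some $\Cb^M$. Put $H=G(v)+(1-\zeta)b(w)$. Then $\Ec$ is cut out by the defining maps of $W$ together with the map $(\zeta,H)$ to the unit ball. It is connected by \eqref{eq:model}. It is relatively compact because $G$ is homogeneous and vanishes only on the zero section.

The defining maps of $W$ are constant on the fibers over $W$. So for genericity it suffices to show that $r=\abs\zeta^2+\norm H^2-1$ has non-zero differential along the fiber at each of its zeros. Let $e$ be the holomorphic vector field generating the action $\lambda\cdot v$, and put $X=(\zeta-1)\partial_\zeta+e/q$. Then $XH=H$. So where $r=0$,
\[
Xr=(\zeta-1)\bar\zeta+\norm H^2=1-\bar\zeta .
\]
This is non-zero unless $\zeta=1$. If $\zeta=1$, then $H=0$ and $\partial r/\partial\zeta=1$.\qed

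\begin{thebibliography}{KKS05}

\bibitem[BM97]{BM97} E.~Bierstone and P.~Milman, Canonical desingularization in characteristic zero by blowing up the maximum strata of a local invariant, \emph{Invent. Math.} 128 (1997).

\bibitem[BP91]{BP91} E.~Bedford and S.~Pinchuk, Domains in $\Cb^{n+1}$ with noncompact automorphism group, \emph{J. Geom. Anal.} 1 (1991).

\bibitem[BP94]{BP94} E.~Bedford and S.~Pinchuk, Convex domains with noncompact groups of automorphisms, \emph{Mat. Sb.} 185 (1994).

\bibitem[CS96]{CS96} B.~Coupet and A.~Sukhov, On the boundary rigidity phenomenon for automorphisms of domains in $\Cb^n$, \emph{Proc. Amer. Math. Soc.} 124 (1996).

\bibitem[For76]{F76} J.~E.~Forn{\ae}ss, Embedding strictly pseudoconvex domains in convex domains, \emph{Amer. J. Math.} 98 (1976).

\bibitem[Hir64]{H64} H.~Hironaka, Resolution of singularities of an algebraic variety over a field of characteristic zero I, II, \emph{Ann. of Math.} 79 (1964).

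\bibitem[Kim92]{K92} K.-T.~Kim, Domains in $\Cb^n$ with a piecewise Levi flat boundary which possess a noncompact automorphism group, \emph{Math. Ann.} 292 (1992).

\bibitem[KKS05]{KKS05} K.-T.~Kim, S.~G.~Krantz, and A.~Spiro, Analytic polyhedra in $\Cb^2$ with a non-compact automorphism group, \emph{J. Reine Angew. Math.} 579 (2005).

\bibitem[Kod86]{Ko86} A.~Kodama, On the structure of a bounded domain with a special boundary point, \emph{Osaka J. Math.} 23 (1986).

\bibitem[Pin82]{P82} S.~Pinchuk, Homogeneous domains with piecewise-smooth boundaries, \emph{Mat. Zametki} 32 (1982).

\bibitem[Pin91]{P91} S.~Pinchuk, The scaling method and holomorphic mappings, \emph{Proc. Sympos. Pure Math.} 52, Part 1 (1991).

\bibitem[PW26]{PW26} X.~Pu and L.~Wang, Finite volume quotients of bounded domains with piecewise smooth boundary, arXiv:2610.19807.

\bibitem[Ros79]{R79} J.-P.~Rosay, Sur une caract\'erisation de la boule parmi les domaines de $\Cb^n$ par son groupe d'automorphismes, \emph{Ann. Inst. Fourier} 29 (1979).

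\bibitem[RS60]{RS60} R.~Remmert and K.~Stein, Eigentliche holomorphe Abbildungen, \emph{Math. Z.} 73 (1960).

\bibitem[SH80]{SH80} A.~G.~Sergeev and G.~M.~Henkin, Uniform estimates for solutions of the $\bar\partial$-equation in pseudoconvex polyhedra, \emph{Mat. Sb.} 112 (1980).

\bibitem[Suk19]{S19} A.~Sukhov, On the Wong--Rosay theorem, arXiv:1904.12287.

\bibitem[Won77]{W77} B.~Wong, Characterization of the unit ball in $\Cb^n$ by its automorphism group, \emph{Invent. Math.} 41 (1977).

\bibitem[Zai98]{Za98} D.~Zaitsev, Domains of polyhedral type and boundary extensions of biholomorphisms, arXiv:math/9801042.

\bibitem[Zim16]{Z16} A.~Zimmer, Generic analytic polyhedron with non-compact automorphism group, arXiv:1603.09238.

\end{thebibliography}

\end{document}
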